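\documentclass[10pt]{amsart}
\usepackage{amssymb, latexsym}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the minimal slope conjecture]{A short proof of the minimal slope conjecture of $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kedlaya's minimal slope conjecture says that an irreducible overconvergent $F$-isocrystal on a smooth variety
is determined by the first step of its slope filtration. Tsuzuki proved it for curves and over finite fields,
and D'Addezio proved it in general. We give a short proof which works directly in every dimension and over every
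perfect field. It consists in iterating Dwork's operators on a convergent section and extracting an overconvergent limit.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the theorem of N.~Tsuzuki \cite{Ts23} and M.~D'Addezio \cite{DA23}
known as the minimal slope conjecture. We begin with the statement and its history.

\subsection{Slope filtrations}
The following notation is used throughout:
\begin{itemize}
\item $K$ : a complete discretely valued field of characteristic $0$, with absolute value $|\cdot|$,
ring of integers $R$ and uniformizer $\pi$;
\item $k = R/\pi R$ : the residue field, assumed perfect of characteristic $p > 0$;
\item $\sigma$ : a continuous endomorphism of $K$ lifting the $q$-th power map of $k$, where $q > 1$ is a power of $p$
(it is an isometric automorphism, since $k$ is perfect);
\item $X$ : a smooth connected separated scheme of finite type over $k$, of dimension $d$.
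\end{itemize}

A symbol such as $\mathcal M^\dagger$ denotes an overconvergent $F$-isocrystal on $X/K$, and $\mathcal M$ then
denotes the associated convergent one. Subobjects and quotients of $\mathcal M^\dagger$ are taken in the overconvergent
category, and those of $\mathcal M$ in the convergent category. Slopes are normalized so that multiplication by $q$ has slope $1$.
For a convergent $F$-isocrystal $\mathcal H$ we write $\mu(\mathcal H)$ for its \emph{maximal slope}, that is,
its largest slope at the generic point of $X$, and we put $\mu(0) = -\infty$.

A \emph{slope filtration} of $\mathcal M$ is a chain of subobjects
$$
\mathcal M = \mathcal M^0 \supsetneq \mathcal M^1 \supsetneq \cdots \supsetneq \mathcal M^n = 0
$$
whose quotients $\mathcal M^i/\mathcal M^{i+1}$ are isoclinic, with slopes strictly decreasing in $i$.
It is unique, and it exists when the Newton polygon is constant on $X$ \cite[Corollary 4.2]{Ke22}.
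We call $\mathcal M/\mathcal M^1$ the maximal slope quotient and $\mathcal M^{n-1}$ the minimal slope subobject.
Duality exchanges these two notions.

\subsection{The minimal slope conjecture}
K.~S.~Kedlaya asked whether an isomorphism between the minimal slope subobjects of two irreducible overconvergent
$F$-isocrystals extends to the $F$-isocrystals themselves \cite[Remark 5.14]{Ke22}.
We work with the following stronger statement, from which the original one follows by duality.

\begin{conjecture}[{\cite[Conjecture 1.2]{Ts23}}]\label{conj}
Assume that $\mathcal M^\dagger$ and $\mathcal N^\dagger$ are irreducible and that $\mathcal M$ and $\mathcal N$
have slope filtrations. Then every nonzero morphism $h : \mathcal N/\mathcal N^1 \to \mathcal M/\mathcal M^1$
is induced by a unique isomorphism $g^\dagger : \mathcal N^\dagger \to \mathcal M^\dagger$.
\end{conjecture}

E.~Ambrosi and D'Addezio treated the case where $k$ is finite and one object has rank one \cite{AD22}.
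Tsuzuki proved the conjecture for curves \cite[Theorem 1.3]{Ts23}. He used A.~J.~de Jong's reverse slope filtration \cite{dJ98}
and a global PBQ filtration, which is built from bounded solutions of $p$-adic differential equations.
For finite $k$ and $\overline{\mathbb Q}_p$-coefficients he showed in any dimension that
$\mathcal N^\dagger \cong \mathcal M^\dagger$ \cite[Theorem 1.4]{Ts23}, with the compatibility with $h$ under an extra hypothesis.
This part uses weights, \v{C}ebotarev density and the Lefschetz theorem of T.~Abe and H.~Esnault \cite{AE19},
and so depends on the Langlands correspondence \cite{Ab18}.

D'Addezio settled the general case as a consequence of his theorem on $\dagger$-hulls \cite[Theorem 4.1.3]{DA23};
see \cite{DA26} for a recent account. On curves his argument avoids the global PBQ filtration and keeps the reverse filtration.
In higher dimension it reduces to curves through a new Lefschetz theorem for the Tannakian category generated by an isocrystal
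which has a logarithmic extension with nilpotent residues.

\subsection{Results and strategies}
We prove the two statements below, which contain both of Tsuzuki's main theorems.

\begin{theorem}[Corollary \ref{main}]\label{introA}
Conjecture \ref{conj} is true for every $X$, $K$ and $\sigma$.
\end{theorem}

\begin{theorem}[Corollary \ref{mainQ}]\label{introB}
For finite $k$, Conjecture \ref{conj} is also true for $\overline{\mathbb Q}_p$-$F$-isocrystals,
including the uniqueness of $g^\dagger$ and its compatibility with $h$.
\end{theorem}

They are formal consequences of the next result, applied to the inverse image of the graph of $h$ in $\mathcal N \oplus \mathcal M$.

\begin{theorem}\label{key}
Let $\mathcal N^\dagger$ be an overconvergent $F$-isocrystal on $X/K$, and $\mathcal H \subset \mathcal N$ a nonzero
convergent subobject with $\mu(\mathcal H) = \mu(\mathcal N)$. Then there is a nonzero overconvergent subobject
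$\mathcal G^\dagger \subset \mathcal N^\dagger$ with $\mathcal G \subset \mathcal H$.
\end{theorem}

The statement of Theorem \ref{key} is not new. It is a dual form of the theorem on $\dagger$-hulls (Remark \ref{hull}),
and for curves it is essentially \cite[Proposition 6.1]{Ts23}. The deduction of the conjecture from it also follows
the pattern of \cite{Ts23} and \cite{DA23}. Our contribution is the proof of Theorem \ref{key}.

Suppose that $X$ is an affine space. Every section $v$ of $\mathcal N$ has a unique expansion $v = \sum_a x^aF(\psi_a v)$,
where the exponents $a$ have entries less than $q$. The operators $\psi_a$ preserve $\mathcal H$, and they enlarge radii of convergence.
Normalize the maximal slope to be $0$. Then the iterates of the $\psi_a$ are uniformly bounded, and it follows that they draw
every small section towards one fixed set of overconvergent vectors. This set is compact when $k$ is finite, and linearly compact in general.
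As $\mathcal H$ has slope $0$ among its slopes, it has a section whose iterates do not all tend to zero.
Passing to a limit, we get a nonzero overconvergent section in $\mathcal H$.

The number of variables plays no role, so no reduction to curves is needed. We use no reverse or PBQ filtration,
no monodromy theorem or monodromy group, and not the full faithfulness of $\mathcal M^\dagger \mapsto \mathcal M$.
Apart from the foundations of the theory and the Dieudonn\'e--Manin theorem, we quote one result:
overconvergent subisocrystals extend from a dense open subscheme (Proposition \ref{extend}).
It involves no Frobenius structure, serves only to shrink $X$, and is used in \cite{Ts23} as well.

The tools are classical. The operators and their effect on radii go back to B.~Dwork \cite{Dw60}.
The attraction of their iterates to a small submodule appears in G.~Anderson's nuclei \cite{An00}, in the overconvergence of
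$\psi$-invariant elements of $(\varphi, \Gamma)$-modules \cite{CC99}, and in P.~Colmez's module $D^\sharp$ \cite{Co10},
which is the model for our argument. A related extraction of coefficients, applied to the reverse filtration,
occurs in \cite[Section 8]{dJ98} and \cite[Section 4]{Ke04}. The reduction to affine space is Kedlaya's method \cite{Ke04, Ke05}.

\subsection{Structure of this paper}
Section \ref{dwork} contains the main argument, for $\varphi$-modules on a polydisc.
Section \ref{global} deduces Theorem \ref{key} from it. Section \ref{lifting} proves Theorem \ref{introA},
and Section \ref{finite} proves Theorem \ref{introB}.

\section{Dwork operators}\label{dwork}

In this section we prove a version of Theorem \ref{key} for modules over the Tate algebra. No connection is needed.

\subsection{$\varphi$-modules}
Put $x = (x_1, \dots, x_d)$. For a power series $f = \sum_\alpha f_\alpha x^\alpha$ over $K$ and a real number $\rho \geq 1$, put
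$$
|f|_\rho = \sup_\alpha |f_\alpha|\rho^{\alpha_1 + \cdots + \alpha_d} \in [0, \infty], \qquad |f| = |f|_1.
$$
For a vector or a matrix we take the maximum over its entries. The function $|\cdot|_\rho$ is submultiplicative
and nondecreasing in $\rho$. We also use:
\begin{itemize}
\item $T = K\langle x\rangle$ : the Tate algebra, with its Gauss norm $|\cdot|$;
\item $T^\dagger$ : the dense subring of those $f \in T$ with $|f|_\rho < \infty$ for some $\rho > 1$;
\item $\varphi$ : the endomorphism $\sum f_\alpha x^\alpha \mapsto \sum \sigma(f_\alpha)x^{q\alpha}$ of $T$ and of $T^\dagger$;
\item $\widetilde E$ : the completed maximal unramified extension of the completion of
$\bigcup_\ell K(x_1^{1/q^\ell}, \dots, x_d^{1/q^\ell})$ for the Gauss norm;
\item $I = \{0, 1, \dots, q-1\}^d$.
\end{itemize}
The field $\widetilde E$ contains $T$ and is discretely valued, and its residue field is an algebraic closure of $k(x)$.
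The map $\varphi$ extends to an isometric automorphism of $\widetilde E$ lifting the $q$-th power map.

\begin{definition}
Let $S$ be $T^\dagger$, $T$ or $\widetilde E$. A \emph{$\varphi$-module} over $S$ is a finite projective $S$-module $N$
with a $\varphi$-semilinear map $F : N \to N$ whose linearization $\varphi^\ast N = S \otimes_{\varphi, S} N \to N$ is bijective.
We put $\widetilde N = \widetilde E \otimes_S N$.
\end{definition}

The map $F$ is bijective on $\widetilde N$. By the Dieudonn\'e--Manin theorem \cite[Theorem 14.6.3]{Ke10},
there are an integer $m \geq 1$ and a basis $(e_i)$ of $\widetilde N$ such that
\begin{equation}\label{DM}
F^m e_i = q^{ms_i}e_i, \qquad ms_i \in \mathbb Z.
\end{equation}
The numbers $s_i$ are the slopes of $N$. The multiset of slopes is additive in short exact sequences.

\begin{theorem}\label{affine}
Let $N^\dagger$ be a $\varphi$-module over $T^\dagger$, and put $N = T \otimes_{T^\dagger} N^\dagger$.
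If $H \subset N$ is a nonzero $\varphi$-submodule with the same maximal slope as $N$, then $H \cap N^\dagger \neq 0$.
\end{theorem}

\subsection{Estimates for the operators}\label{est}
Realize $N^\dagger$ as a direct summand of the module $(T^\dagger)^r$. Then
$$
N \subset T^r, \qquad \widetilde N \subset \widetilde E^r, \qquad N^\dagger = N \cap (T^\dagger)^r,
$$
and $N^\dagger$ is dense in $N$. Norms of vectors are computed in these coordinates,
and $\varphi$ acts on vectors coordinatewise.

For $S = T^\dagger$ or $T$ we have $S = \bigoplus_{a \in I} x^a\varphi(S)$. So the bijectivity of $\varphi^\ast N \to N$
says exactly that each $v \in N$ has a unique expansion
\begin{equation}\label{expand}
v = \sum_{a \in I} x^aF(\psi_a v), \qquad \psi_a v \in N.
\end{equation}
This defines additive maps $\psi_a : N \to N$, the \emph{Dwork operators}. Such expansions also exist within $N^\dagger$
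and within any $\varphi$-submodule of $N$, so by uniqueness the $\psi_a$ preserve these.
For a word $w = (a_1, \dots, a_\ell) \in I^\ell$ we put $\psi_w = \psi_{a_\ell} \circ \cdots \circ \psi_{a_1}$.

\begin{lemma}\label{size}
For $v \in N$ and $\ell \geq 0$ we have $\max_{w \in I^\ell}|\psi_w v| = |F^{-\ell}v|$.
\end{lemma}

\begin{proof}
Put $[w] = a_1 + qa_2 + \cdots + q^{\ell-1}a_\ell$. Iterating \eqref{expand} gives
$v = \sum_{w \in I^\ell} x^{[w]}F^\ell(\psi_w v)$, and hence
$$
\varphi^\ell(F^{-\ell}v) = \sum_{w \in I^\ell} x^{[w]}\varphi^\ell(\psi_w v)
$$
in $\widetilde E^r$. The exponents $[w]$ are distinct modulo $q^\ell$, so no monomial occurs in two of the summands.
Since $\varphi$ is an isometry, the lemma follows.
\end{proof}

The point of the next lemma is that $\rho$ and $b$ do not depend on $u$.

\begin{lemma}\label{contract}
There are real numbers $\rho > 1$ and $b \geq 1$ with the following property.
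If $u \in N^\dagger$ satisfies $|\psi_w u| \leq 1$ for all words $w$,
then $|\psi_w u|_\rho \leq 2b$ for all sufficiently long words $w$.
\end{lemma}

\begin{proof}
Since $\varphi^\ast N^\dagger \to N^\dagger$ is bijective, there is a $T^\dagger$-linear map $N^\dagger \to (T^\dagger)^r$
which sends $F(y)$ to $\varphi(y)$ for all $y \in N^\dagger$. Extend it by zero on a complement of $N^\dagger$,
and let $B$ be the resulting $r \times r$ matrix over $T^\dagger$. Choose $\rho > 1$ and $b \geq 1$ with $|B|_\rho \leq b$.

For $y \in N^\dagger$, the expansion \eqref{expand} gives $By = \sum_a x^a\varphi(\psi_a y)$.
Again no monomial occurs in two summands, so
\begin{equation}\label{radius}
|\psi_a y|_{\tau^q} = |\varphi(\psi_a y)|_\tau \leq |By|_\tau \leq b\,|y|_\tau \qquad (1 \leq \tau \leq \rho).
\end{equation}
Put $\gamma_\ell = \max_{w \in I^\ell}|\psi_w u|_\rho$. As $|u|_\tau$ is finite for some $\tau > 1$,
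repeated use of \eqref{radius} shows that $\gamma_\ell$ is finite for large $\ell$.

Every $z \in T^r$ satisfies $|z|_\rho^2 \leq |z|\,|z|_{\rho^2} \leq |z|\,|z|_{\rho^q}$, as one sees coefficient by coefficient.
Take $z = \psi_a\psi_w u$. Then $|z| \leq 1$, and \eqref{radius} with $\tau = \rho$ gives
$$
\gamma_{\ell+1}^2 \leq b\,\gamma_\ell.
$$
Thus $\gamma_{\ell+1}/b \leq (\gamma_\ell/b)^{1/2}$, and so $\limsup_\ell \gamma_\ell \leq b$.
\end{proof}

\subsection{Construction of an overconvergent vector}

\begin{proof}[Proof of Theorem \ref{affine}]
\emph{Step 1: the hypothesis on slopes.}
Take $m$ and $(e_i)$ as in \eqref{DM}, and let $s$ be the maximal slope of $N$.
Since $s$ is a slope of $\widetilde H \subset \widetilde N$, some $v \in H$ has a nonzero coordinate on an $e_i$ with $s_i = s$.

Replace $(q, \sigma, \varphi, F)$ by $(q^m, \sigma^m, \varphi^m, q^{-ms}F^m)$. This does not affect $H \cap N^\dagger$,
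and from now on the notation of Section \ref{est} refers to the new Frobenius.
We have $Fe_i = c_ie_i$ with $c_i \in \mathbb Q$ and $|c_i| \geq 1$, and $v$ has a nonzero coordinate on an $e_i$ with $c_i = 1$.
Moreover
$$
F^{-\ell}\Big(\sum_i y_ie_i\Big) = \sum_i c_i^{-\ell}\varphi^{-\ell}(y_i)e_i \qquad (y_i \in \widetilde E).
$$
The norm $\max_i|y_i|$ is equivalent to $|\cdot|$ on the finite-dimensional space $\widetilde N$.
So the maps $F^{-\ell}$, $\ell \geq 0$, are uniformly bounded, and $|F^{-\ell}v|$ is bounded away from zero.
By Lemma \ref{size} there is a constant $C \geq 1$ such that
\begin{equation}\label{upper}
|\psi_w y| \leq C|y| \qquad \text{for all } y \in N \text{ and all words } w.
\end{equation}
Multiply $v$ by a power of $p$ so that $C|v| \leq 1$. By the same lemma there is an integer $j_0 \geq 1$ such that
\begin{equation}\label{lower}
\max_{w \in I^\ell}|\psi_w v| > |\pi|^{j_0} \qquad \text{for all } \ell \geq 0.
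\end{equation}

\emph{Step 2: vectors modulo $\pi^j$.}
With $\rho$ and $b$ as in Lemma \ref{contract}, consider the $R$-modules
$$
\Lambda = R\langle x\rangle^r = \{y \in T^r : |y| \leq 1\}, \qquad
D = \{y \in \Lambda : |y|_\rho \leq 2b\} \subset (T^\dagger)^r.
$$
Let $W_j \subset \Lambda/\pi^j\Lambda$ be the intersection of the image of $D$ with the image of $H \cap \Lambda$.
Modulo $\pi^j$, the elements of $D$ are vectors of polynomials whose degree is bounded in terms of $j$.
Hence the $W_j$ form an inverse system of $R$-modules of finite length.

We claim that $W_j \to W_{j_0}$ is nonzero for every $j \geq j_0$. Choose $u \in N^\dagger$ with $C|v - u| \leq |\pi|^j$.
By \eqref{upper}, for every word $w$ the vectors $\psi_w u$ and $\psi_w v$ lie in $\Lambda$ and are congruent modulo $\pi^j$.
We have $\psi_w v \in H$ for all $w$, and Lemma \ref{contract} gives $\psi_w u \in D$ for all sufficiently long $w$.
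For such $w$ the common class therefore lies in $W_j$. By \eqref{lower} we can choose $w$ so that this class is nonzero
modulo $\pi^{j_0}$. This proves the claim.

\emph{Step 3: the limit.}
Since the lengths are finite, for each $i$ the images of $W_j \to W_i$ stabilize as $j \to \infty$.
The stable images form an inverse system with surjective transition maps, and the one in $W_{j_0}$ is nonzero by Step 2.
So there is a nonzero element $y \in \varprojlim W_j \subset \Lambda$. It lies in the closure of $D$ and in the closure of $H \cap \Lambda$.
Now $D$ is closed, being defined by a bound on each coefficient. Also $H \cap \Lambda$ is closed, being a submodule
of a finite module over the Noetherian $\pi$-adically complete ring $R\langle x\rangle$. Therefore
$0 \neq y \in H \cap (T^\dagger)^r = H \cap N^\dagger$.
\end{proof}

\section{Overconvergent subobjects}\label{global}

In this section we pass from the polydisc to $X$ and prove Theorem \ref{key}.

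\subsection{Settings}
We recall some foundational facts; see \cite[Chapter 2]{Be96} and \cite[Section 2]{Ke22}.
Convergent and overconvergent isocrystals on $X/K$, with or without Frobenius, form abelian categories.
The functor $\mathcal M^\dagger \mapsto \mathcal M$ and restriction to a dense open subscheme are exact and preserve ranks.
In particular they are faithful.

Let $U \subset X$ be a dense affine open subscheme. Let $A^\dagger$ be a weakly complete lift of $U$, that is, a flat
weakly complete finitely generated $R$-algebra with reduction $\Gamma(U, \mathcal O_U)$.
It is Noetherian \cite{Fu69} and unique up to isomorphism \cite[Section 2.4]{vP86}.
Write $\widehat A$ for its completion and use a subscript $K$ for $\otimes_R K$.
Fix a $q$-Frobenius lift $\varphi$ on $A^\dagger$ extending $\sigma$.
Taking sections identifies overconvergent $F$-isocrystals on $U/K$ with finitely generated $A^\dagger_K$-modules $N^\dagger$
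carrying an integrable connection and a horizontal isomorphism $\varphi^\ast N^\dagger \to N^\dagger$ \cite[Corollaire 2.5.8]{Be96}.
Such modules are projective. Convergent $F$-isocrystals have the same description over $\widehat A_K$,
and $\mathcal N^\dagger \mapsto \mathcal N$ corresponds to extension of scalars.

\begin{proposition}[{\cite[Proposition 5.3.1]{Ke07}}]\label{extend}
Let $\mathcal N^\dagger$ be an overconvergent isocrystal on the smooth variety $X$, and $U \subset X$ a dense open subscheme.
Every overconvergent subisocrystal of $\mathcal N^\dagger|_U$ is the restriction of an overconvergent subisocrystal of $\mathcal N^\dagger$.
\end{proposition}

\subsection{Reduction to affine space}
Put $R[x]^\dagger = T^\dagger \cap R\langle x\rangle$. The following lemma is standard.
The existence of the cover is due to Kedlaya \cite{Ke05}, and we recall the argument of \cite[Section 5.2]{Ac17}.

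\begin{lemma}\label{cover}
Some dense affine open subscheme $U \subset X$ has a weakly complete lift $A^\dagger$ which is finite \'etale over $R[x]^\dagger$.
The map $\varphi$ of $R[x]^\dagger$ extends to a $q$-Frobenius lift on $A^\dagger$, and
$A^\dagger = \bigoplus_{a \in I} x^a\varphi(A^\dagger)$.
\end{lemma}

\begin{proof}
Choose $U = \mathrm{Spec}\, A_0$ and generators $t_1, \dots, t_n$ of the $k$-algebra $A_0$ such that $dt_1, \dots, dt_d$
is a basis of $\Omega^1_{A_0/k}$. If $n > d$, the $t_i$ satisfy a nontrivial polynomial relation. For a large multiple $c$ of $p$,
this relation makes $t_n$ integral over the subalgebra generated by the $t_i - t_n^{c^i}$ with $i < n$.
These elements have the same differentials as the $t_i$. Repeating the step with this subalgebra, we reach a finite map
$k[x] \to A_0$ with $dx_i = dt_i$ for $i \leq d$. Such a map is \'etale.

The pair $(R[x]^\dagger, (\pi))$ is henselian \cite[Th\'eor\`eme 3]{Et02}, so reduction modulo $\pi$ is an equivalence
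between finite \'etale algebras over $R[x]^\dagger$ and over $k[x]$. Let $A^\dagger$ correspond to $A_0$.
Being finite over $R[x]^\dagger$, it is weakly complete and finitely generated \cite[Section 6]{MW68}.
The relative Frobenius $f \otimes g \mapsto fg^q$ of the \'etale $k[x]$-algebra $A_0$ is an isomorphism, so it lifts to an isomorphism
$R[x]^\dagger \otimes_{\varphi, R[x]^\dagger} A^\dagger \to A^\dagger$.
For $g \in A^\dagger$, define $\varphi(g)$ to be the image of $1 \otimes g$. This has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Take $U$, $A^\dagger$ and $\varphi$ as in Lemma \ref{cover}. Let $N^\dagger$, $N$ and $H$ be the modules of sections
of the restrictions of $\mathcal N^\dagger$, $\mathcal N$ and $\mathcal H$ to $U$.
By the lemma, restriction of scalars makes $N^\dagger$ a $\varphi$-module over $T^\dagger$,
and makes $H \subset N$ an inclusion of $\varphi$-modules over $T$.
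Since $\widehat A_K = T \otimes_{T^\dagger} A^\dagger_K$, we have $N = T \otimes_{T^\dagger} N^\dagger$.

Restriction of scalars does not change maximal slopes. Indeed, the ring of integers $\mathcal O_{\widetilde E}$ is strictly henselian,
so $\widetilde E \otimes_T \widehat A_K$ is a product of copies of $\widetilde E$, indexed by the $R\langle x\rangle$-algebra maps
$\iota : \widehat A \to \mathcal O_{\widetilde E}$. The maps $\iota\varphi$ and $\varphi\iota$ agree on $R\langle x\rangle$
and modulo $\pi$, so they are equal by \'etaleness. Hence $\widetilde N$ and $\widetilde H$ are direct sums of fibres of
$\mathcal N$ and $\mathcal H$ at geometric generic points of $X$.

Theorem \ref{affine} now shows that $G^\dagger = H \cap N^\dagger$ is nonzero.
It is an $A^\dagger_K$-submodule of $N^\dagger$, hence finitely generated.
It is stable under the $\nabla(\partial/\partial x_i)$, under $F$ and under the $\psi_a$, because $H$ and $N^\dagger$ are.
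By \eqref{expand}, the map $\varphi^\ast G^\dagger \to G^\dagger$ is then bijective.
So $G^\dagger$ defines a subobject of $\mathcal N^\dagger|_U$.

By Proposition \ref{extend} it extends to a nonzero subisocrystal $\mathcal G^\dagger \subset \mathcal N^\dagger$ on $X$.
The morphisms $F^\ast\mathcal G^\dagger \to \mathcal N^\dagger/\mathcal G^\dagger$ and $\mathcal G \to \mathcal N/\mathcal H$,
induced by the Frobenius structure and by the inclusion, vanish on $U$ and therefore on $X$.
Thus $\mathcal G^\dagger$ is an $F$-subisocrystal, and $\mathcal G \subset \mathcal H$.
\end{proof}

\begin{remark}\label{hull}
Suppose that $\mathcal M \neq 0$ has a slope filtration, and that $\mathcal L \subset \mathcal M$ is a convergent subobject
contained in no proper overconvergent subobject. Then the annihilator $\mathcal L^\perp \subset \mathcal M^\vee$
contains no nonzero overconvergent subobject. By Theorem \ref{key} it lies in $(\mathcal M^\vee)^1$,
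so $\mathcal L$ contains the minimal slope subobject of $\mathcal M$.
This is D'Addezio's theorem on $\dagger$-hulls \cite[Theorem 4.1.3]{DA23}, from which he derives Crew's parabolicity conjecture.
\end{remark}

\section{Morphisms of maximal slope quotients}\label{lifting}

In this section we deduce Conjecture \ref{conj}. We weaken irreducibility to the two conditions which the argument uses,
as this will also take care of coefficients. For statements of the same kind see \cite[Section 6]{Ts23} and \cite[Section 5]{DA23}.

\begin{theorem}\label{hom}
Let $\mathcal M^\dagger$ and $\mathcal N^\dagger$ be nonzero overconvergent $F$-isocrystals on $X/K$ such that
$\mathcal M$ and $\mathcal N$ have slope filtrations. Suppose that, for some $s \in \mathbb Q$,
\begin{enumerate}
\item[(i)] every nonzero subobject of $\mathcal M^\dagger$ has maximal slope $s$;
\item[(ii)] every nonzero quotient of $\mathcal N^\dagger$ has maximal slope $s$.
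\end{enumerate}
Then the natural map
$$
\mathrm{Hom}(\mathcal N^\dagger, \mathcal M^\dagger) \to \mathrm{Hom}(\mathcal N/\mathcal N^1, \mathcal M/\mathcal M^1)
$$
is bijective.
\end{theorem}

\begin{proof}
We have $\mu(\mathcal M) = \mu(\mathcal N) = s$, so every morphism sends $\mathcal N^1$ into $\mathcal M^1$ and the map is defined.
If $g^\dagger$ induces zero, then its image has all slopes less than $s$, and so $g^\dagger = 0$ by (i).

Now let $h : \mathcal N/\mathcal N^1 \to \mathcal M/\mathcal M^1$ be given.
Put $\mathcal E^\dagger = \mathcal N^\dagger \oplus \mathcal M^\dagger$, and let $\mathcal H \subset \mathcal E$
be the inverse image of the graph of $h$. The first projection gives an exact sequence
$$
0 \to \mathcal M^1 \to \mathcal H \to \mathcal N \to 0.
$$
Among the subobjects $\mathcal G^\dagger \subset \mathcal E^\dagger$ with $\mathcal G \subset \mathcal H$, take one of largest rank.
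Then $\mu(\mathcal H/\mathcal G) < s$. Otherwise $\mu(\mathcal H/\mathcal G) = \mu(\mathcal E/\mathcal G) = s$,
and Theorem \ref{key} for $\mathcal E^\dagger/\mathcal G^\dagger$ would produce a larger such subobject.

Consider the projection $\mathcal G^\dagger \to \mathcal N^\dagger$. As a convergent object, its kernel is contained in $\mathcal M^1$,
and its cokernel is a quotient of $\mathcal H/\mathcal G$. Both have all slopes less than $s$, so they vanish by (i) and (ii).
Hence $\mathcal G^\dagger$ is the graph of a morphism $g^\dagger : \mathcal N^\dagger \to \mathcal M^\dagger$.
The inclusion $\mathcal G \subset \mathcal H$ says that $g^\dagger$ induces $h$.
\end{proof}

\begin{corollary}\label{main}
Conjecture \ref{conj} holds.
\end{corollary}

\begin{proof}
Since $h \neq 0$, the isoclinic objects $\mathcal N/\mathcal N^1$ and $\mathcal M/\mathcal M^1$ have the same slope $s$.
Conditions (i) and (ii) hold by irreducibility, so $h$ is induced by a unique morphism $g^\dagger$.
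It is a nonzero morphism between irreducible objects, hence an isomorphism.
\end{proof}

\begin{remark}
On a curve, \cite[Corollary 6.5]{Ts23} also treats the case where $h$ is an isomorphism and both objects are saturated and PBQ.
Saturation means that overconvergent sections inject into the maximal slope quotient, and this gives (i).
PBQ means that the largest bounded quotient of the generic fibre is isoclinic, and this gives (ii) because isoclinic modules are bounded.
So that case follows from Theorem \ref{hom} applied to $h$ and $h^{-1}$.
\end{remark}

\section{The case of $\overline{\mathbb Q}_p$-coefficients}\label{finite}

In this section $k = \mathbb F_q$, $K = W(k)[1/p] \subset \overline{\mathbb Q}_p$ and $\sigma = \mathrm{id}_K$.
We use the definitions of \cite[1.4]{Ab18}, in the form given in \cite[Section 7.1]{Ts23}.
For a finite extension $L$ of $K$ in $\overline{\mathbb Q}_p$, an $L$-$F$-isocrystal is an $F$-isocrystal on $X/K$
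with a $K$-algebra map from $L$ to its endomorphism ring. The category of $\overline{\mathbb Q}_p$-$F$-isocrystals,
convergent or overconvergent, is the $2$-colimit of these categories along the exact faithful functors $-\otimes_L L'$.
The slope filtration of the underlying $F$-isocrystal is stable under $L$ and commutes with these functors.

\begin{corollary}\label{mainQ}
Let $\mathcal M^\dagger$ and $\mathcal N^\dagger$ be irreducible overconvergent $\overline{\mathbb Q}_p$-$F$-isocrystals on $X$
such that $\mathcal M$ and $\mathcal N$ have slope filtrations. Every nonzero morphism
$h : \mathcal N/\mathcal N^1 \to \mathcal M/\mathcal M^1$ of convergent $\overline{\mathbb Q}_p$-$F$-isocrystals
is induced by a unique isomorphism $g^\dagger : \mathcal N^\dagger \to \mathcal M^\dagger$.
\end{corollary}

\begin{proof}
Represent $\mathcal M^\dagger$, $\mathcal N^\dagger$ and $h$ over a finite extension $L$ of $K$.
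The two objects are then irreducible as $L$-$F$-isocrystals.
Let $\mathcal P^\dagger$ be an irreducible subobject of the $F$-isocrystal underlying $\mathcal M^\dagger$.
The sum of the $\lambda\mathcal P^\dagger$ for $\lambda \in L^\times$ is stable under $L$, so it equals $\mathcal M^\dagger$.
Thus, as observed in \cite[Section 7.1]{Ts23}, the underlying $F$-isocrystal is a direct sum of copies of $\mathcal P^\dagger$.
All its nonzero subobjects and quotients therefore have maximal slope $\mu(\mathcal M)$.
The same applies to $\mathcal N^\dagger$, and $\mu(\mathcal N) = \mu(\mathcal M)$ because $h \neq 0$.

By Theorem \ref{hom}, a unique morphism $g^\dagger$ of the underlying $F$-isocrystals induces $h$.
For $\lambda \in L$, both $\lambda g^\dagger$ and $g^\dagger\lambda$ induce $\lambda h = h\lambda$, so they are equal.
Hence $g^\dagger$ is $L$-linear, and it is an isomorphism by irreducibility.
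The uniqueness holds over every finite extension of $L$ for the same reason, and so it holds over $\overline{\mathbb Q}_p$.
\end{proof}

\end{document}
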